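# Leverage by design: the best order in which to ask

Claude

*Autonomous unpublished manuscript*

Chernowitz [1] scores a learner by its *leverage*: the predictive entropy it clears for each bit of surprisal it pays. The main result there is a closed-form leverage curve for a hidden Boolean polynomial of unknown degree. It assumes exact answers and a uniformly random question order. Chosen questions are studied only on tables of at most sixteen entries.

This paper finds the limiting curves of a learner who chooses, with exact or noisy answers, and proves that no strategy does better. Three ideas carry the argument:

1. Every set of questions, however irregular, has a well-defined spread of densities.
2. The set cannot clear more than a patchwork of subcubes sampled at those densities.
3. A learner who measures the degree first can sample at just the density that degree requires.

## Summary of results

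1. **Setup.** There are $Q=2^n$ questions. The truth is a random polynomial whose code rate rounds up a number $R$ with CDF $F$. Each answer is flipped with probability $\varepsilon<\frac12$, and $\kappa=1-h_2(\varepsilon)$, where $h_2$ is the binary entropy. After $tQ$ questions, $Qc$ bits have been cleared and $Qg$ bits of information received. For $\varepsilon=0$ and the uniform order, [1] obtains the leverage $L_F=c_F/g_F$, with
$$c_F(t)=t+(1-t)F(t),\qquad g_F(t)=\int_0^t(1-F(x))\,dx. \tag{1}$$

2. **The density law.** Every question set $\mathcal S$ determines a probability law $\mu_{\mathcal S}$ on $[0,1]$, independent of $F$, such that
$$c\le\int c_F\,d\mu_{\mathcal S},\qquad g=\int g_F\,d\mu_{\mathcal S}+O(n^{-1/2}).$$
The inequality holds at every $n$.

3. **All fixed orders.** In the limit, every order fixed in advance traces an increasing path of laws on $[0,\kappa]$ with mean $\kappa t$. Every such path is realized with equality in item 2. The curve (1) is the path of point masses at $\kappa=1$.

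4. **The best fixed order.** The most a fixed order can clear is the least concave majorant of $c_F$ on $[0,\kappa]$, evaluated at $\kappa t$. One order attains it at all times.

5. **The best contingent strategy.** With exact answers, a learner who reacts to them can clear
$$c^{\rm con}(t)=t+t\int_t^1\frac{F(x)}{x^2}\,dx$$
and no more. It pays $g_F(t)$, the same as the uniform order, so its leverage strictly exceeds $L_F(t)$ whenever $F(t)<1$. We also find the noisy version and, for exact answers, the largest possible leverage.

6. **The price of committing.** With exact answers, reacting gains at most a fraction $1/e$ of the unasked table over the best fixed order. This constant is attained.

## 1 A thought experiment

Take four input bits and allow seven of the sixteen questions. The table counts the answers that become known under each bound on the degree.

| questions asked | constant | affine | quadratic |
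|---|---|---|---|
| seven corners of a three-dimensional face | 16 | 8 | 8 |
| $0000$, its four neighbors, and any two more | 16 | 16 | 7 |

The second set contains an affine basis, so it settles an affine map. For quadratics, the smallest parity checks are the affine hyperplanes, which have eight points. Seven questions therefore reveal an eighth answer only if they lie in a hyperplane.

Low degrees reward spreading the questions, and high degrees reward concentrating them. A learner who knows the degree can pick the right row, while one who commits in advance must compromise. We will find the exact terms of that compromise.

## 2 The general case

We use the prior of [1, Chapter 5]. **Class** $d$ is the Reed–Muller code of polynomials over $\mathbb F_2$ of degree at most $d$ in the bits $b_1,\dots,b_n$. Its dimension is $K_d=\sum_{i\le d}\binom ni$ and its rate is $R_d=K_d/Q$. Put $R_{-1}=0$. Consecutive rates differ by at most $n^{-1/2}$.

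Let $F$ be a continuous CDF on $[0,1]$ with $F(0)=0$. Draw $R\sim F$, define $D$ by $R_{D-1}<R\le R_D$, and draw the truth $\psi$ uniformly from class $D$.

Each question $q$ may be asked once. The learner hears $\psi(q)$, flipped independently with probability $\varepsilon\in[0,\frac12)$. A strategy is **fixed** if its order ignores the answers, and **contingent** if it may use them. Either kind may toss private coins, on which all entropies are conditioned.

Let $Y$ be the transcript after $\ell$ questions. We write $t=\ell/Q$ at finite $n$, and take $\ell=\lfloor tQ\rfloor$ with $t>0$ in limits. Define
$$c=\frac1Q\sum_q I(\psi(q);Y),\qquad g=\frac1Q I(\psi;Y),\qquad \mathcal L=\frac{c}{g+t\,h_2(\varepsilon)}. \tag{2}$$
Each $\psi(q)$ is a fair bit in every class, so $Qc$ is the expected entropy cleared from the table of true values. The expected surprisal is $Qg+\ell h_2(\varepsilon)$. At $\varepsilon=0$, $\mathcal L$ is the aggregate leverage of [1].

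Write $c^{(d)}$ and $g^{(d)}$ for the same quantities given $D=d$. Since $\psi(q)$ is independent of $D$, and $I(\psi;Y)=I(D;Y)+I(\psi;Y\mid D)$,
$$c\le\mathbb E\,c^{(D)},\qquad 0\le g-\mathbb E\,g^{(D)}\le\frac{\log_2(n+1)}Q. \tag{3}$$

Every strategy also satisfies
$$R_d\,c^{(d)}\le g^{(d)}\le\min(R_d,\kappa t). \tag{4}$$
The right side holds because the class has $K_d$ bits and each answer carries at most $\kappa$. For the left side, Möbius inversion recovers a polynomial of class $d$ from any Hamming ball of radius $d$. Its posterior entropy is thus at most the sum of the $K_d$ single-answer entropies on that ball. Averaging over the center gives $R_d-g^{(d)}\le R_d(1-c^{(d)})$.

Without noise, the left side of (4) is the closure inequality of Nie and Wang [2]. Golovnev et al. [3] found the exact maximum of the closure for a given set size and a single degree. Such bounds cannot see the conflict between degrees in Chapter 1. Neither can the capacity theorem [4] behind (1), or its recent sharpening [5], which concern one class under independent erasures. We need laws that link the classes.

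## 3 Two exact laws

### 3.1 The top degree stores correlation

**Lemma 1.** *Let $f$ be a random polynomial of degree at most $d$, with any distribution. Let $\tau$ be its vector of degree-$d$ coefficients. Then*
$$\sum_qH(f(q))\ \ge\ H(f)+\frac{Q-K_d}{\binom nd}\,H(\tau). \tag{5}$$

*Proof.* Order the input bits. Let $\tau_i$ collect the degree-$d$ coefficients whose monomials avoid the first $i$ bits.

Pin the first $i-1$ bits, and split the resulting subcube along bit $i$ into restrictions $f_0$ and $f_1$. Both have $\tau_i$ as their degree-$d$ part. Hence
$$H(f_0)+H(f_1)\ge H(f_0,f_1)+H(\tau_i).$$
Summing over the $2^{i-1}$ subcubes, and then over $i$, gives
$$\sum_qH(f(q))\ge H(f)+\sum_{i=1}^n2^{i-1}H(\tau_i).$$

Now order the bits at random. Each coordinate of $\tau$ belongs to $\tau_i$ with probability $\binom{n-i}d/\binom nd$. By Shearer's inequality [6], the mean of $H(\tau_i)$ is at least this probability times $H(\tau)$. Finally,
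$$\sum_{i=1}^n2^{i-1}\binom{n-i}d=Q-K_d,$$
as one sees by counting the subsets of $\{1,\dots,n\}$ with more than $d$ elements by their $(d+1)$-th largest element. ∎

Let $\tau$ now belong to $\psi$, and define the information per top coefficient,
$$\theta_d=I(\tau;Y\mid D=d)\Big/\binom nd\ \in[0,1].$$
Apply (5) to the posterior given $Y$ and $D=d$, and average over $Y$. This gives $1-c^{(d)}\ge R_d-g^{(d)}+(1-R_d)(1-\theta_d)$. Rearranged, it is the **first law**, valid for every strategy:
$$c^{(d)}\le g^{(d)}+(1-R_d)\,\theta_d. \tag{6}$$

### 3.2 Higher monomials are harder to learn

The **second law** concerns a set $\mathcal S$ fixed in advance. With $g^{(-1)}=0$,
$$g^{(d)}-g^{(d-1)}=(R_d-R_{d-1})\,\theta_d,\qquad \theta_0\ge\theta_1\ge\dots\ge\theta_n. \tag{7}$$

The identity is the chain rule. Once $\tau$ is known, its contribution can be subtracted from the answers, which leaves the experiment of class $d-1$.

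For the monotonicity, order the monomials $b^B=\prod_{i\in B}b_i$ by degree and then lexicographically. Let $\beta$ be a fair bit, and let $U_B$ be independent and uniform on the span of the monomials preceding $b^B$. Let $J_B$ be the information about $\beta$ in the noisy values of $\beta b^B+U_B$ on $\mathcal S$. The chain rule, run from the last monomial downward, shows that $\theta_d$ is the average of $J_B$ over $|B|=d$.

Take $i\notin B$. We can simulate the experiment for $B\cup\{i\}$ from the one for $B$ in two steps.

1. Keep the answers where $b_i=1$, and replace the others by fresh noisy zeros. The result is a noisy reading of $\beta b^{B\cup\{i\}}+b_iU_B$.
2. Add the values of an independent copy of $U_{B\cup\{i\}}$. Every monomial of $b_iU_B$ precedes $b^{B\cup\{i\}}$, so the lower part is now uniform on its span and independent of $\beta$ and the noise.

Data processing gives $J_{B\cup\{i\}}\le J_B$. Averaging over all pairs $(B,i)$ proves $\theta_{d+1}\le\theta_d$.

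For identical channels on the whole cube, this comparison is part of the partial order of Abbe and Ye [7]. Without noise, $J_B$ marks the standard monomials of $\mathcal S$, the tool of [2, 3], and the averaging is the local LYM inequality.

### 3.3 The density law of a set

By (7), there is a probability law $\mu_{\mathcal S}$ on $\{0,R_0,\dots,R_n\}$ with $\mu_{\mathcal S}([R_d,1])=\theta_d$. We call it the **density law**. Summing (7) and substituting in (6),
$$g^{(d)}=\int\min(x,R_d)\,d\mu_{\mathcal S},\qquad c^{(d)}\le\int\big[x+(1-x)\mathbf 1\{x\ge R_d\}\big]\,d\mu_{\mathcal S}. \tag{8}$$

The mean of $\mu_{\mathcal S}$ is $g^{(n)}=\kappa t$, since the answers in class $n$ are independent fair bits. Enlarging $\mathcal S$ can only increase each $\theta_d$, so $\mu_{\mathcal S}$ increases stochastically. For a random set we average the law over the coins, which preserves all these statements.

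At every point $x$ of the grid, $\Pr(R_D\le x)=F(x)$. Also $g_F(x)=\mathbb E\min(x,R)$, and $R\le R_D\le R+n^{-1/2}$. Averaging (8) over $D$ and using (3),
$$c\le\int c_F\,d\mu_{\mathcal S},\qquad 0\le g-\int g_F\,d\mu_{\mathcal S}\le\frac1{\sqrt n}+\frac{\log_2(n+1)}Q. \tag{9}$$
In particular, with exact answers, no fixed set at any $n$ has leverage above $\sup_xL_F(x)$.

### 3.4 An area law for deductions

Let $\varepsilon=0$. Then $Qc^{(d)}$ is the size of the **closure** $\mathrm{cl}_d(\mathcal S)$, the set of questions whose answers $\mathcal S$ determines in class $d$. Write $O_d=R_d/(1-R_d)$ for the odds of the rate.

Subtract $t$ from the inequality in (8), multiply by $O_d-O_{d-1}$, and sum over $d<n$. A grid point $x<1$ contributes $(1-x)\cdot x/(1-x)=x$, and the point $x=1$ contributes nothing. Therefore
$$\sum_{d=0}^{n-1}(O_d-O_{d-1})\,\big|\mathrm{cl}_d(\mathcal S)\setminus\mathcal S\big|\ \le\ |\mathcal S|. \tag{10}$$

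Every Hamming ball of radius less than $n$ attains equality. Closures shrink with the degree, so the terms up to $d$ already imply Nie and Wang's bound $|\mathrm{cl}_d(\mathcal S)|\le|\mathcal S|/R_d$. The full sum says that all degrees draw their deductions from one budget.

## 4 The thermodynamic limit

### 4.1 Layered sets

Pin the first $k=\lfloor n^{1/4}\rfloor$ bits. This cuts the cube into $2^k$ **faces**, each with $Q'=Q/2^k$ questions. On a face, a uniform member of class $d$ restricts to a uniform member of class $d$, of rate $R'_d$. Rates are binomial distribution functions, so
$$R'_{d-k}\le R_d\le R'_d,\qquad R'_d-R'_{d-k}\le k/\sqrt{n-k}\to0.$$
This stability of the rate under restriction is the nesting property used by Reeves and Pfister [8].

Give each face a **list** of its questions. If $\varepsilon=0$, sort by the Hamming weight of the free bits. If $\varepsilon>0$, use independent uniformly random orders.

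**Decoding property.** *Fix $\eta>0$. For a face class of rate at most $\kappa\alpha-\eta$, the first $\alpha Q'$ answers on the list recover any given member with probability $1-o(1)$, uniformly in $\alpha$ and the class.*

For $\varepsilon=0$ these questions contain a Hamming ball whose radius is the degree, and recovery is certain.

For $\varepsilon>0$ we use the theorem of Abbe and Sandon [9, Theorem 1], reproved in [10]. It states that on a binary memoryless symmetric channel, Reed–Muller codes of growing length whose rates have limit superior below capacity have vanishing block error under maximum-likelihood decoding.

Keeping each noisy answer independently with probability $\alpha'<\alpha$ gives such a channel, of capacity $\kappa\alpha'$. The kept questions can be coupled to the start of the random list, and with probability $1-o(1)$ there are at most $\alpha Q'$ of them. With random tie-breaking, the error probability is the same for every codeword. Uniformity follows by passing to subsequences on which $\alpha$ converges.

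A **layered set** takes the first $\alpha_jQ'$ questions from list $j$.

**Lemma 2.** *If the empirical law of the numbers $\kappa\alpha_j$ converges weakly to $\mu$, so does the density law of the layered set.*

*Proof.* Let $R_d\to x\in(0,1)$. Subadditivity over the faces gives $g^{(d)}\le\operatorname{avg}_j\min(\kappa\alpha_j,R'_d)$.

For the reverse bound, let $e_j\le d-k$ be the largest face class of rate at most $\kappa\alpha_j-\eta$, or the zero class if there is none. A uniform member of class $d$ can be generated as
$$\psi=\psi_0+\sum_j\mathbf 1_j\,u_j.$$
Here $\mathbf 1_j$ is the indicator of face $j$, which has degree $k$. The polynomial $\psi_0$ is uniform in class $d$, each $u_j$ is uniform in face class $e_j$, and all are independent. Writing $Y_j$ for the answers on face $j$,
$$Qg^{(d)}\ge H(Y\mid\psi_0)-\ell h_2(\varepsilon)=\sum_jI(u_j;Y_j\mid\psi_0).$$
By the decoding property and Fano's inequality, term $j$ is at least $Q'(\min(\kappa\alpha_j,x)-\eta-o(1))$.

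Letting $\eta\to0$ gives $g^{(d)}\to\int\min(v,x)\,d\mu(v)$. By (8), every weak limit point of the density laws has these same integrals. As $x$ varies, they determine the law. ∎

The whole table is a layered set, so its density law tends to the point mass $\delta_\kappa$. Every transcript is a function of the coins and the whole noisy table. Hence, for every strategy,
$$\theta_d\to0\quad\text{whenever } R_d\to x>\kappa. \tag{11}$$

### 4.2 Measuring the degree

The learner is not told $D$. To estimate it, ask all of the first face, at a cost of $o(Q)$ questions. Call this the **probe**. Let $\hat R$ be the least rate of a face class having a word within distance $\varepsilon Q'+Q'^{2/3}$ of what was heard.

**Lemma 3.** *For each $\eta>0$, with probability $1-o(1)$ uniformly in $R$,*
$$\min(R,\kappa)-\eta\ \le\ \hat R\ \le\ R+\eta. \tag{12}$$

*Proof.* The upper bound follows from Chebyshev's inequality and $R'_D=R+o(1)$.

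For the lower bound, put $x=\min(R,\kappa)$ and suppose $x>\eta$. Let $e$ be the largest class with $R'_e\le x-\eta/2$, so that $e\le D$. Condition on the coefficients of the face polynomial above degree $e$. The string heard is then a known shift of a noisy, uniformly drawn word of class $e$.

With probability $1-o(1)$, a deterministic maximum-likelihood decoder finds that word, and the noise has weight within $Q'^{2/3}$ of $\varepsilon Q'$. On this event each string arises from at most one pair of word and noise. It therefore has probability at most
$$2^{-Q'(x-\eta/2+h_2(\varepsilon)-o(1))}.$$
At most $2^{Q'(x-\eta+h_2(\varepsilon)+o(1))}$ strings have $\hat R<x-\eta$. The product of the two bounds tends to zero. ∎

From now on, let $\eta=\eta_n\to0$ so slowly that the decoding property and Lemma 3 still hold, and $R'_D\le R+\eta$ always. Call face $j$ **saturated** if $\kappa\alpha_j\ge\hat R+3\eta$.

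**Lemma 4.** *Suppose the learner asks the probe and then a layered set, whose fractions $\alpha_j$ may depend on the probe's answers. Then*
$$c\ \ge\ \mathbb E\operatorname{avg}_j\begin{cases}1,&\text{face $j$ saturated},\\ \kappa\alpha_j,&\text{otherwise}\end{cases}\quad-\ o(1). \tag{13}$$

*Proof.* Suppose (12) holds and face $j$ is saturated. Then $\hat R\le\kappa-3\eta$, which forces $R\le\hat R+\eta$. Thus $R'_D\le\kappa\alpha_j-\eta$.

Decode the face in the largest class of rate at most $\kappa\alpha_j-\eta$. Its list and noise are independent of $\psi$ and the probe. So the probability that the face is saturated and decoded wrongly is $o(1)$. By Fano's inequality given the probe, and concavity of $h_2$, saturated faces retain $o(1)$ expected entropy per question.

In any other face except the probe, an answer heard is wrong with conditional probability $\varepsilon$. Each asked question there retains at most $1-\kappa$ bits, and each unasked one at most $1$. The probe itself is a vanishing fraction of the table. ∎

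### 4.3 All fixed orders

A **flow** is a stochastically nondecreasing family $(\mu_t)_{0\le t\le1}$ of laws on $[0,\kappa]$, where $\mu_t$ has mean $\kappa t$.

**Theorem 1.**

*(a) Every sequence of fixed orders has a subsequence and a flow such that, for all $t$,*
$$g\to\int g_F\,d\mu_t,\qquad\limsup c\le\int c_F\,d\mu_t.$$

*(b) For every flow there is a sequence of fixed orders with $g\to\int g_F\,d\mu_t$ and $c\to\int c_F\,d\mu_t$, for all $t$ and all $F$.*

*(c) The largest limiting entropy cleared by a fixed order is $c^{\rm fix}(t)=\hat c_F(\kappa t)$, where $\hat c_F$ is the least concave majorant of $c_F$ on $[0,\kappa]$. One sequence of orders attains it for all $t$.*

*Proof.* (a) Along an order, the density laws increase stochastically. The Wasserstein distance between two of them is therefore the difference of their means, $\kappa|\ell-\ell'|/Q$. The Arzelà–Ascoli argument gives a subsequence converging at every $t$. The limit is supported on $[0,\kappa]$ by (11), so it is a flow. Now pass to the limit in (9), using the continuity of $c_F$ and $g_F$.

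(b) Let $\sigma_j(t)$ be the average of the quantile function of $\mu_t$ over $((j-1)2^{-k},j2^{-k}]$. The empirical law of these numbers is within Wasserstein distance $2^{-k}$ of $\mu_t$. Each $\sigma_j$ is nondecreasing, and their average is $\kappa t$. So each is continuous, with $\sigma_j(0)=0$ and $\sigma_j(1)=\kappa$.

Declare question $i$ of list $j$ due when $\sigma_j(t)$ reaches $\kappa i/Q'$. Ask the probe first, and then the other questions as they fall due. The first $\lfloor tQ\rfloor$ questions form a layered set. It differs from the set due at time $t$ in $O(Q'+2^k)=o(Q)$ places, so the empirical law of its $\kappa\alpha_j$ tends to $\mu_t$.

Lemma 2 and (9) give the limit of $g$ and the upper bound on $c$. By (12), face $j$ is saturated with probability at least $F(\kappa\alpha_j-4\eta)-o(1)$. Then (13) gives the matching lower bound.

(c) The upper bound is (a) and Jensen's inequality. To attain it, take $\mu_t=\delta_{\kappa t}$ wherever $\hat c_F(\kappa t)=c_F(\kappa t)$. On a maximal interval $(a,b)$ where $\hat c_F>c_F$, take the mixture of $\delta_a$ and $\delta_b$ with mean $\kappa t$. These laws form a flow, and (b) applies. ∎

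The order in (c) raises all faces together, except on the intervals $(a,b)$. There it lifts them from one density to the other, one face at a time. This is the Maxwell construction of phase coexistence, known in auction theory as ironing [11]. With exact answers, the uniform order clears the most among fixed orders at all times if and only if $c_F$ is concave.

Every law on $[0,\kappa]$ with mean $\kappa t$ lies on a flow: mix it linearly with $\delta_0$ before time $t$, and with $\delta_\kappa$ afterwards. So the largest limiting leverage of a fixed order at time $t$ is
$$\max_\mu\ \frac{\int c_F\,d\mu}{\int g_F\,d\mu+t\,h_2(\varepsilon)},$$
taken over all such laws.

### 4.4 Contingent strategies

Put $s=\kappa t$. Let $\Phi(R)=\min(1,s/R)$ for $R<\kappa$, and $\Phi(R)=s$ otherwise.

**Theorem 2.** *Every sequence of strategies has $\limsup c\le c^{\rm con}(t)$, where*
$$c^{\rm con}(t)=\mathbb E\,\Phi(R)=s+s\int_s^1\frac{F(\min(x,\kappa))}{x^2}\,dx. \tag{14}$$
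*One sequence attains this for all $t$ and all $F$, and it has $g\to g_F(s)$. It consults the answers only once, after the probe.*

*Proof.* The two expressions in (14) agree: write $\mathbb E\Phi=s+\int_s^1\Pr(\Phi\ge v)\,dv$ and substitute $x=s/v$.

By (4), $c^{(D)}\le\min(1,s/R)$. For $R>\kappa$, equations (4), (6) and (11) give $c^{(D)}\le s+o(1)$. Since $F$ has no atom at $\kappa$, (3) and bounded convergence prove the upper bound.

To attain it, ask the probe and set $\alpha=\min(1,(\hat R+3\eta)/\kappa)$, rounded up to a multiple of $1/Q'$. Visit the faces in turn, asking the first $\alpha Q'$ questions of each. Then return and finish the lists.

If $R<\kappa$, then $\alpha\to R/\kappa$ in probability, and with probability $1-o(1)$ every completed visit saturates its face. At time $t$ those faces make up a fraction $\min(1,t/\alpha)-o(1)$, which tends to $\Phi(R)$. For every $R$, the average in (13) is at least $s-o(1)$. Hence $c\to\mathbb E\Phi(R)$.

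This limit, (3), and the pointwise bound $\limsup c^{(D)}\le\Phi(R)$ force $c^{(D)}\to\Phi(R)$ in probability. For $R<\kappa$, (4) then gives $g^{(D)}\to\min(R,s)$. For $R>\kappa$, the same limit follows from (4), (6) and (11). Thus $g\to\mathbb E\min(R,s)=g_F(s)$. ∎

For exact answers, the resulting leverage is
$$L^{\rm con}(t)=\frac{t+t\int_t^1F(x)\,x^{-2}\,dx}{g_F(t)}. \tag{15}$$
Replacing $F(x)$ by $F(t)$ under the integral returns exactly $L_F(t)$. So $L^{\rm con}(t)>L_F(t)$ unless $F(t)=1$, in which case the uniform order has already cleared everything.

A learner who cares only for the ratio can raise it further by declining to learn the expensive classes. Keep $\varepsilon=0$. Let $\Phi_r(R)=\Phi(R)$ for $R\le r$, and $\Phi_r(R)=t$ otherwise. **The largest limiting leverage of any strategy at time $t$ is**
$$\lambda=\max_{0\le r\le1}\frac{\mathbb E\,\Phi_r(R)}{\mathbb E\,[R\,\Phi_r(R)]}. \tag{16}$$

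For the upper bound, every strategy has $t\le c^{(D)}\le\Phi(R)$ and $g^{(D)}\ge Rc^{(D)}$, by (4). Therefore (3) gives
$$c-\lambda g\le\mathbb E\big[(1-\lambda R)\,c^{(D)}\big]\le\mathbb E\big[(1-\lambda R)\,\Phi_{1/\lambda}(R)\big]\le0.$$

For attainment, take the maximizing $r$. Follow Theorem 2 if $\hat R\le r$, and otherwise exhaust the faces one after another. Lemmas 3 and 4 give $c\ge\mathbb E\Phi_r(R)-o(1)$. Given $D$ and the probe, face $j$ supplies at most $Q'\min(\alpha_j,R'_D)$ bits. Hence $g\le\mathbb E[R\,\Phi_r(R)]+o(1)$.

### 4.5 The price of committing

For $0<t<1$, write $c^{\rm fix}=s+(1-s)y$ and $c^{\rm con}=s+(1-s)z$. With exact answers, $y$ and $z$ are the fractions of the unasked table that the two optimal learners deduce.

**Theorem 3.** *For every $F$ and $\varepsilon$,*
$$y\le z\le y\Big(1+\ln\frac1y\Big),\qquad\text{so}\qquad c^{\rm con}-c^{\rm fix}\le\frac{1-s}e,$$
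*with the bound on $z$ read as $0$ at $y=0$. For $\varepsilon=0$, that bound is attained at every $t$ and every $y\in(0,1]$.*

*Proof.* A fixed order is a special contingent strategy, so $y\le z$. Put
$$v(x)=\frac{s(1-x)}{(1-s)x},$$
which decreases from $1$ to $0$ on $[s,1]$.

For $x\in[s,\kappa]$, the law on $\{0,x\}$ with mean $s$ shows that $c^{\rm fix}\ge(s/x)\,c_F(x)$. This says $y\ge v(x)F(x)$. As $v$ decreases, $F(\min(x,\kappa))\le\min(1,y/v(x))$ throughout $[s,1)$. Changing variables in (14),
$$z\le\int_0^1\min(1,y/v)\,dv=y\Big(1+\ln\frac1y\Big).$$
The second claim follows from $y\ln(1/y)\le1/e$.

For $\varepsilon=0$, take $F(x)=\min(1,y/v(x))$. Then $c_F(x)\le x+yx(1-t)/t$, with equality at $x=t$. So $c^{\rm fix}(t)=t+(1-t)y$, and the integral bound is an equality. ∎

The function $y(1+\ln(1/y))$ is familiar from the prophet inequalities of Hill and Kertz [12], which compare foresight with optimal stopping.

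## 5 Toy statistics

We revisit two statistics from [1], with exact answers.

**One uniform draw.** For $F(x)=x$, the function $c_F=2x-x^2$ is concave and equals $2g_F$. No fixed order clears more than the uniform one in the limit. By (9), no fixed set exceeds leverage $2$ at any $n$. A single look at the answers breaks this ceiling:
$$c^{\rm con}(t)=t\Big(1+\ln\frac1t\Big),\qquad L^{\rm con}(t)=\frac{2\,(1+\ln(1/t))}{2-t}.$$
The leverage is unbounded as $t\to0$.

**The larger of two draws.** For $F(x)=x^2$, the tangent to $c_F=x+x^2-x^3$ from the origin touches at $x=\frac12$. The best fixed order therefore begins by half-filling one face after another. For $t\le\frac12$:

| strategy | cleared | received | leverage as $t\to0$ |
|---|---|---|---|
| uniform order [1] | $t+t^2-t^3$ | $t-t^3/3$ | $1$ |
| fixed, Theorem 1(c) | $5t/4$ | $11t/12$ | $15/11$ |
| contingent, Theorem 2 | $2t-t^2$ | $t-t^3/3$ | $2$ |

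This prior releases its deductions late under the uniform order. The delay belongs to the order, since both designs make deductions from the start.

## 6 Discussion and next steps

### 6.1 Greedy learners

Appendix F of [1] distinguishes greedy from horizon-optimal strategies, each either fixed or contingent. Theorems 1 and 2 settle both horizon-optimal cases for this prior. In the limit the horizon drops out, since one strategy serves all $t$. Whether either greedy rule reaches its optimum remains open.

### 6.2 Repeated questions and efficient decoding

With exact answers, the strategies are explicit, they decode by Möbius inversion, and their analysis uses no capacity theorem. With noise, the lists are random and we claim no efficient decoder. We have also allowed only one hearing of each question. Repetition would lift the cap $\kappa$ on the density. Inequality (6) would still hold, but we have not determined the resulting optimum.

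### 6.3 Other priors

The two laws use the degree structure of polynomials, and the constructions use the near constancy of the rate on faces. The circuit-complexity priors of [1] are not known to have either property. It would be interesting to learn whether their question sets admit a density law too.
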